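\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{statement}[equation]{Statement}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def \Q {\mathbb{Q}}
\def \P {\mathbb{P}}
\def \Z {\mathbb{Z}}
\def \C {\mathbb{C}}
\def \O {\mathcal{O}}
\def \I {\mathcal{I}}
\def \J {\mathcal{J}}
\def \N {\mathcal{N}}
\def \m {\mathfrak{m}}
\def \rk {\mathrm{rk}\,}
\def \Pic {\mathrm{Pic}}
\def \Cl {\mathrm{Cl}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{$\Q$-factoriality of quartic threefolds with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quartic threefold with isolated singularities, other than
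a cone, fails to be $\Q$-factorial if and only if it contains a surface of one
of $23$ types. For each type we find the exact number of singular
points, counted with their Tjurina numbers, starting from which this type is
needed. We construct nodal quartics showing that all the bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The birational geometry of a singular quartic $X\subset\P^4$ depends on
whether $X$ is \emph{$\Q$-factorial}, that is, on whether every Weil divisor
on $X$ has a nonzero Cartier multiple. If $X$ is \emph{nodal} (has only ordinary double
points) and $\Q$-factorial, then it is birationally rigid~\cite{Mella},
while a general determinantal quartic is nodal and rational. So one wants to
know what can obstruct $\Q$-factoriality of a quartic with a given number of
singular points. For few nodes the answer is due to I.\,Cheltsov and C.\,Shramov.

\begin{theorem}[see~\cite{Cheltsov-quartic}, \cite{Shramov}]\label{theorem:known}
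A nodal quartic threefold that is not $\Q$-factorial has at least $9$ nodes.
If it has at most $12$ nodes, then either it contains a plane, or it has
exactly $12$ nodes and contains a quadric surface.
\end{theorem}

This is the quartic case of a conjecture of C.\,Ciliberto and
V.\,Di Gennaro~\cite{CdG}; for higher degrees
see~\cite{Cheltsov-factorial}, \cite{Kloosterman} and~\cite{Kvitko}.
In another direction, A.-S.\,Kaloghiros~\cite{Kaloghiros} proved that a terminal
non-$\Q$-factorial quartic either contains a plane, a quartic del Pezzo surface or a
scroll from a finite list, or has a small modification that is a conic bundle.
Her list consists of numerical possibilities, and her theorem does not
involve the number of singular points.

We extend Theorem~\ref{theorem:known} to any number of singular points and to
arbitrary isolated singularities. From now on a \emph{quartic} is a quartic
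hypersurface $X\subset\P^4$ over~$\C$ with isolated singularities. Let $\tau(X)$
be the length of the scheme defined by the partial derivatives of its equation.
This is the sum of the Tjurina numbers of the singular points, and for a nodal quartic
it is the number of nodes. Let $H$ be the hyperplane class, and let $S$ be any smooth
hyperplane section. We say that a Weil divisor $D$ on $X$ has \emph{type} $(d,g)$ if
$D|_S\cdot H=d$ and $(D|_S)^2=2g-2$. The type of an irreducible surface thus consists of its
degree and its sectional arithmetic genus. The \emph{discriminant} of $D$ is
$$\Delta(D)=d^2-8(g-1).$$

\begin{table}[ht]
\caption{}\label{table:main}
$$
\begin{array}{c|cccccccc}
(d,g)&(1,0)&(2,0)&(4,1)&(3,0)&(6,3)&(4,0)&(5,1)&(6,2)\\
\Delta&9&12&16&17&20&24&25&28\\
N&9&12&16&17&20&21&22&22\\ \hline
(d,g)&(5,0)&(8,4)&(8,5)&(7,2)&(6,0)&(6,1)&(8,3)&(7,1)\\
\Delta&33&40&32&41&44&36&48&49\\
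N&24&25&26&26&26&27&28&28\\ \hline
(d,g)&(7,0)&(10,6)&(8,2)&(8,0)&(9,1)&(10,4)&(10,0)&\\
\Delta&57&60&56&72&81&76&108&\\
N&28&28&29&29&30&31&31&
\end{array}
$$
\end{table}

\begin{theorem}\label{maintheorem}
\textup{(i)} Let $X$ be a quartic that is not a cone. Then $X$ is not
$\Q$-factorial if and only if it contains an irreducible surface whose type $(d,g)$
is listed in Table~\textup{\ref{table:main}} and satisfies $N(d,g)\le\tau(X)$.

\textup{(ii)} For each type $(d,g)$ in Table~\textup{\ref{table:main}} there is a nodal
quartic with exactly $N(d,g)$ nodes that contains an irreducible surface of this type,
and no surface of any other listed type $(d',g')$ with $N(d',g')\le N(d,g)$.
\end{theorem}

For instance, planes and quadrics are the only obstructions as long as $\tau(X)\le 15$.
Intersections of two quadrics appear at $16$, cubic scrolls at $17$, and nothing else appears
before~$20$. By~(ii), no type can be dropped and no number $N$ can be increased,
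even for nodal quartics. Cones, which have $\tau=81$, must be excluded. Indeed, the
cone over a smooth quartic surface with Picard lattice of rank $2$ and
determinant $-52$ is not $\Q$-factorial, and all discriminants on it are multiples of~$52$.

The numbers in Table~\ref{table:main} come from the following classification. We call a
quartic \emph{basic} if it is nodal and has a projective small resolution with Picard
number~$2$. Its \emph{invariants} $(\Delta,s)$ are the discriminant of a generator
of $\Cl(X)/\Z H\cong\Z$ and the number of nodes.

\begin{theorem}\label{theorem:basic}
Every terminal non-$\Q$-factorial quartic is a limit of basic quartics. The invariants of
basic quartics take exactly $26$ values: the $23$ pairs $(\Delta,N)$ of
Table~\textup{\ref{table:main}}, and the pairs $(24,24)$, $(25,25)$, $(36,28)$.
\end{theorem}

In section~\ref{section:deformations} we deform terminal quartics to basic ones.
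The first step, smoothing a small modification with Picard number $2$, is taken
from~\cite{Kaloghiros}; what we add is that the quartic can be made nodal.
In section~\ref{section:basic} we compute the invariants by the two-ray game.
Numerical lists of such games can be found in~\cite{Takeuchi}, \cite{Takeuchi-dP},
\cite{JPR}, \cite{Kaloghiros} and~\cite{CM}, but counting nodes gives a short
derivation that does not depend on them. Theorem~\ref{maintheorem}(i), including the
non-terminal case, is proved in section~\ref{section:Q-factoriality}.
Section~\ref{section:constructions} contains the examples. Most of the corresponding weak
Fano threefolds are known (see also~\cite{BlancLamy}, \cite{ACM}, \cite{Fukuoka});
we quote four of them and construct the rest.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary statements about deformations}\label{section:deformations}

\begin{theorem}[{Namikawa, Takagi, Minagawa; see~\cite{Namikawa}
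and~\cite[Theorem~0.3 and Main Theorem]{Minagawa}}]\label{theorem:smoothing}
Let $Y$ be a terminal Gorenstein threefold with a small projective birational morphism to a
terminal Gorenstein Fano threefold. Then the Kuranishi space of $Y$ is smooth, and $Y$ has a
smoothing.
\end{theorem}

Let $Y\to X$ be such a morphism onto a terminal quartic, so that $-K_Y=H$, and let $Y_t$ be a
small deformation of $Y$. Since $H^i(Y,-K_Y)=0$ for $i>0$, the system $|-K_{Y_t}|$ maps $Y_t$
birationally onto a quartic $X_t$ close to $X$. This morphism is crepant and $X_t$ is terminal,
so the morphism is small. Also
$\Pic(Y_t)=H^2(Y_t,\Z)\cong H^2(Y,\Z)=\Pic(Y)$, because the Milnor fibers are $2$-connected.

We denote tangent sheaves by $\Theta$. The use of local cohomology in the next proof
follows~\cite{Friedman}.

\begin{lemma}\label{lemma:generation}
Let $\pi:Y\to X$ be a projective small resolution of a quartic with $\rho(Y)=2$. Then the
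image of $H^1(Y,\Theta_Y)$ generates the $\O_X$-module $R^1\pi_*\Theta_Y$.
\end{lemma}
\begin{proof}
Let $C$ be the exceptional locus, let $U=Y\setminus C$ be the smooth locus of $X$, and let $\J$ be
the Jacobian ideal sheaf. The singular points have depth $3$. Hence the sequence
$$0\to\Theta_U\to\Theta_{\P^4}|_U\to\O_U(4)\to 0$$
identifies $H^1(U_p,\Theta)$ with $(\O/\J)_p(4)$, where $U_p$ is a punctured Stein neighborhood of a
singular point $p$. It also gives a surjection
$H^0(\O_{\P^4}(4+k))\to H^1(U,\Theta_U(k))$ for every~$k$, since
$H^1(U,\Theta_{\P^4}(k)|_U)=H^1(X,\Theta_{\P^4}(k)|_X)=0$ by the Euler sequence. The exact sequences
$$0\to (R^1\pi_*\Theta_Y)_p\to H^1(U_p,\Theta)\to H^2_{\pi^{-1}(p)}(\Theta_Y)\to 0$$
define a subscheme $\Sigma$ of the singular scheme such that
$R^1\pi_*\Theta_Y=(\I_\Sigma/\J)(4)$ and $H^2_C(\Theta_Y(k))=H^0(\O_\Sigma(4+k))$.
Since $\Theta_Y(-1)\cong\Omega^2_Y$, for $k=-1$ we get an exact sequence
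$$H^0(\O_{\P^4}(3))\to H^0(\O_\Sigma(3))\to H^2(Y,\Omega^2_Y)\to H^2(U,\Omega^2_U).$$
The third space has dimension $2$. The last map is nonzero, as the class $H^2$ is nonzero on
a hyperplane section $S\subset U$. Thus $h^1(\I_\Sigma(3))\le 1$.

A quartic form vanishing on $\Sigma$ gives a class in $H^1(U,\Theta_U)$ that extends to $Y$.
So it suffices to show that these forms generate $(\I_\Sigma/\J)(4)$. Suppose they do not. Then they
all vanish on a subscheme $\Sigma'\supset\Sigma$ of the singular scheme whose length is greater
by~$1$. We have $h^1(\I_{\Sigma'}(4))\ge 1$ and $h^1(\I_{\Sigma'}(3))\le 2$.

In an affine chart containing $\Sigma'$, choose a linear functional $\varphi\ne 0$ on
$H^0(\O_{\Sigma'})$ that kills all polynomials of degree at most $4$. The functionals $l\varphi$,
where $\deg l\le 1$, kill all polynomials of degree at most $3$, so they span a space of dimension at
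most $2$. Hence three independent linear forms annihilate $\varphi$, and $\varphi$ factors through
$H^0(\O_{\Sigma'\cap\ell})$ for a line $\ell$. Some partial derivative of the equation of $X$ does not
vanish on $\ell$, so $\Sigma'\cap\ell$ has length at most $3$. Then quartics surject onto
$H^0(\O_{\Sigma'\cap\ell})$, and $\varphi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:nodal}
Let $Y$ be as in Lemma~\textup{\ref{lemma:generation}}. Then there are arbitrarily small deformations
$Y_t$ for which the quartic $X_t$ is basic.
\end{lemma}
\begin{proof}
In the relative Douady space of the Kuranishi family, consider the curves isomorphic
either to $\P^1$ or to two copies of $\P^1$ meeting transversally at one point. Stratify this locus
by countably many complex manifolds. By Sard's theorem, almost every $t$ is a regular value of the
projections of all strata to the Kuranishi space. Replace $Y$ by such a $Y_t$. By openness of
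versality, for every such curve $\Gamma\subset Y$ each first order deformation of $Y$ now lifts to a locally
trivial deformation of the pair $(Y,\Gamma)$. So if $\N'$ denotes the image of $\Theta_Y$ in the normal
bundle $\N$ of $\Gamma$, then the map
$$\alpha: H^1(Y,\Theta_Y)\to H^1(\Gamma,\N')$$
is zero.

Let $\Gamma$ be a component, or a union of two intersecting components, of a fiber $\pi^{-1}(p)$.
It has the above form because $R^1\pi_*\O_Y=0$. The fibers have dimension at most~$1$, so
$(R^1\pi_*\Theta_Y)_p\to H^1(\N')$ is a surjection of $\O_{X,p}$-modules. Its target is killed
by the maximal ideal. Hence $\alpha$ is surjective by Lemma~\ref{lemma:generation}, and $H^1(\N')=0$.

We have $\chi(\N)=-K_Y\cdot\Gamma=0$. If $\Gamma$ were reducible, $\N/\N'$ would have
length $1$, giving $\chi(\N')=-1$, which is impossible. So each exceptional fiber is an irreducible
curve with $\N\cong\O(-1)^{\oplus 2}$, and $X$ is nodal.
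\end{proof}

\begin{corollary}\label{corollary:terminal}
A terminal non-$\Q$-factorial quartic $X$ is a limit of basic quartics.
\end{corollary}
\begin{proof}
Take a small $\Q$-factorialization of $X$ and contract a face of codimension $1$ of its relative
Mori cone. This gives a small projective morphism $Y\to X$ with $\rho(Y)=2$. Now use
Theorem~\ref{theorem:smoothing} and then Lemma~\ref{lemma:nodal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic quartics}\label{section:basic}

In this section $X$ is a basic quartic with invariants $(\Delta,s)$, and $Y$ is its projective small
resolution, with exceptional curves $C_1,\ldots,C_s$. Let $Y^+$ be the flop of $Y$.
The lattice $\Pic(Y)$ with the form $(A,B)\mapsto A\cdot B\cdot H$ is even and has determinant $-\Delta$.
In particular, $\Delta\equiv 0,1$ or $4\pmod 8$. Let $m_i>0$ be the absolute value of the degree on
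$C_i$ of a generator of $\Pic(Y)/\Z H$. The second formula below extends the usual count of nodes
on a hypersurface containing a smooth surface (cf.~\cite{CdG}).

\begin{lemma}\label{lemma:formulas}
One has $s=31-h^{1,2}(Y)$ and $\Delta=\sum m_i^2$. In particular, $\Delta\ge s\ge 9$, and
$\Delta-s$ is neither $1$ nor $5$.
\end{lemma}
\begin{proof}
The topological Euler characteristic of a smooth quartic is $-56$, so that of $Y$ is
$-56+2s=6-2h^{1,2}(Y)$.

Blow up $\P^4$ at the nodes, with exceptional divisors $E_i$. The strict transform $\hat X$ of $X$
is a smooth divisor of class $4H-2\sum E_i$, and is the blow-up of $Y$ along the $C_i$. Let
$D$ be the pull-back to $\hat X$ of a divisor of type $(d,g)$ with degrees $m_i$ on the $C_i$.
On $\hat X$ we have $D^2\cdot E_i=0$ and $D\cdot E_i^2=-m_i$. Since $E_i^4=-1$, the class of $D$ in the
fourfold is $dH^2+\sum m_iE_i^2$. The self-intersection formula gives
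$$d^2-\sum m_i^2=D^2\cdot\Bigl(4H-2\sum E_i\Bigr)=8(g-1).$$
Finally, $s\ge 9$ by Theorem~\ref{theorem:known}, and $\Delta-s$ is a sum of numbers $m_i^2-1$.
\end{proof}

\begin{statement}\label{statement:invariants}
The pair $(\Delta,s)$ is one of the $26$ pairs in Theorem~\textup{\ref{theorem:basic}}, and $X$ contains an
effective divisor whose type is the one with discriminant $\Delta$ in Table~\textup{\ref{table:main}}.
\end{statement}
\begin{proof}
The second extremal ray of $Y$ is $K_Y$-negative. We go through Mori's list of its possible
contractions; for this list, and for the classification and Hodge numbers of Fano threefolds,
see~\cite[\S1.4 and~\S12.2]{IP}. In each case we choose an effective generator $M$ of
$\Pic(Y)/\Z H$ and put $k=M\cdot H^2$.

\emph{A divisor $M$ is contracted to a point.} In the cases E5, E3 or E4, and E2, the divisor $M$ has type
$(1,0)$, $(2,0)$ and $(4,0)$ respectively. It is a generator since $\Delta\ge 9$. In the last case
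the image is a smooth Fano threefold of degree $12$, so $h^{1,2}(Y)=7$.

\emph{A del Pezzo fibration of degree $k$ with fiber $M$.} If $k=8$ or $9$, then $H=2A+bM$ or $H=3A+bM$
for a divisor $A$, so $H^3$ is divisible by $8$ or $27$, which is false. Hence $k\le 6$. The fibers contain lines,
so $M$ is a generator, $\Delta=k^2$ and $k\ge 3$.

\emph{A conic bundle over $\P^2$.} Let $M$ be the preimage of a line. It has type $(k,2)$, and the
degeneration curve has degree $e=12-k$. If $e=0$, then $H$ and $M$ span a sublattice of index~$2$ and
$\Delta=34$, which is impossible modulo $8$. Otherwise $M$ is a generator, $\Delta=k^2-8$ and
$h^{1,2}(Y)=e(e-3)/2$. Hence $5\le k\le 9$.

\emph{The blow-up of a smooth curve of genus $\gamma$ on a smooth Fano threefold $Z$ with $\rho(Z)=1$.}
Let $M$ be the pull-back of the ample generator $L$, let $-K_Z=rL$, and put $n=rL^3$. Then $M$ has
type $(k,n/2+1)$, and the exceptional divisor $rM-H$ has type $(rk-4,\gamma)$. The curve has degree
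$rn-k>0$, and
\begin{equation}\label{eq:E1}
\gamma=\frac{r^2n}{2}-rk+3\ge 0,\qquad \Delta=k^2-4n,\qquad s=31-h^{1,2}(Z)-\gamma.
\end{equation}
Denote by $Q$ the quadric, by $B_j$ a threefold with $r=2$ and $L^3=j$, and by $V_n$ a threefold with
$r=1$. The conditions $k<rn$ and $\Delta\ge 9$ exclude $B_1$, $V_2$, $V_4$ and $V_6$. The number $h^{1,2}$ equals $0$
for $\P^3$ and $Q$, equals $10,5,2,0$ for $B_2,\ldots,B_5$, and equals $14,10,7,5,3,2,0$ for
$V_8,\ldots,V_{18},V_{22}$. The solutions of~\eqref{eq:E1} with $\Delta\ge s\ge 9$ are those in
Table~\ref{table:contractions} and two more, namely $V_{18}$ with $k=10$ and $V_{22}$ with $k=11$. These two have
$\Delta-s=1$ and $5$, so Lemma~\ref{lemma:formulas} excludes them.

\begin{table}[ht]
\caption{A star marks a value of $s$ not yet determined. The last column gives the type of an effective divisor.}
\label{table:contractions}
$$
\begin{array}{l|l|l|l}
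\text{contraction or }Z&k&(\Delta,s)&\text{type}\\ \hline
\text{E5}&1&(9,*)&(1,0)\\
\text{E3, E4}&2&(12,*)&(2,0)\\
\text{E2}&4&(24,24)&(4,0)\\
\text{del Pezzo}&3,\ldots,6&(9,*),(16,*),(25,*),(36,*)&(k,1)\\
\text{conic bundle}&5,\ldots,9&(17,17),(28,22),(41,26),(56,29),(73,31)&(k,2)\\ \hline
\P^3&6,7,8&(20,20),(33,24),(48,28)&(k,3)\\
Q&7,\ldots,10&(25,22),(40,25),(57,28),(76,31)&(k,4)\\
B_3&7&(25,25)&(7,4)\\
B_4&8,9&(32,26),(49,28)&(k,5)\\
B_5&8,\ldots,11&(24,24),(41,26),(60,28),(81,30)&(k,6)\\
V_8&7&(17,17)&(3,0)\\
V_{10}&8&(24,21)&(4,0)\\
V_{12}&9&(33,24)&(5,0)\\
V_{14}&9,10&(25,25),(44,26)&(k-4,10-k)\\
V_{16}&10,11&(36,27),(57,28)&(k-4,11-k)\\
V_{18}&11,12&(49,28),(72,29)&(k-4,12-k)\\
V_{22}&12,13,14&(56,29),(81,30),(108,31)&(k-4,14-k)
\end{array}
$$
\end{table}

The threefold $Y^+$ also gives an entry of Table~\ref{table:contractions}, with the same $(\Delta,s)$,
and a divisor $M^+$ of degree $k^+$. The divisor $M$ is effective and non-positive on the second ray, so
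it is positive on the $C_i$. Likewise the transform of $M^+$ is negative on them. Hence $M+M^+\in\Z H$,
and $k+k^+$ is divisible by $4$.

Let $\Delta$ be odd. Then $k\not\equiv k^+\pmod 4$. This excludes $\Delta=73$. For $\Delta=25$ one side
has $k=7$, so $s=22$ or $25$, and the other side gives a divisor of type $(5,1)$. Every other odd $\Delta$ has
exactly two entries, so both occur, and one of them gives the required divisor. For $\Delta=9$ we have $s=9$ by
Lemma~\ref{lemma:formulas}.

Let $\Delta$ be even. Table~\ref{table:contractions} gives both $s$ and the required divisor except in four
cases: both sides contract quadrics; both are del Pezzo fibrations of degree~$4$; both are del Pezzo fibrations of
degree $6$; both are blow-ups of $B_5$ with $k=8$. In these cases $M^+=\frac k2H-M$, and the cubes of $M$ on $Y$ and of
$M^+$ on $Y^+$ both equal $2$, $0$, $0$ and $5$ respectively. The flop decreases the cube of a divisor $D$ by
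$\sum(D\cdot C_i)^3$. Therefore
$$\sum m_i^3=M^3-\Bigl(\frac k2H-M\Bigr)^3=12,\ 16,\ 54,\ 14,$$
while $\sum m_i^2=12,\ 16,\ 36,\ 24$. In the first two cases all $m_i$ equal $1$, so $s=\Delta$. In the third case
$\sum m_i^2(m_i-1)=18$, so one of the $m_i$ equals $3$, the others equal $1$, and $s=28$. The fourth case is impossible.
\end{proof}

\begin{corollary}\label{corollary:limit}
If a quartic $X_0$ is a limit of basic quartics, then it contains an effective divisor of a type $(d,g)$
from Table~\textup{\ref{table:main}} with $N(d,g)\le\tau(X_0)$. Its discriminant is the invariant $\Delta$ of some
basic quartic.
\end{corollary}
\begin{proof}
Choose basic quartics $X_j\to X_0$ with the same invariants $(\Delta,s)$, and divisors $D_j\subset X_j$ given by
Statement~\ref{statement:invariants}. The Chow variety is compact, so we may assume that the $D_j$ converge to an effective
divisor $D_0$ on $X_0$. The sections of $X_j$ by a general hyperplane converge to a smooth surface, and the curves cut out by $D_j$
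converge as cycles. So $D_0$ has the same type as $D_j$. By semicontinuity, $\tau(X_0)\ge s\ge N(d,g)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\Q$-factoriality}\label{section:Q-factoriality}

In this section $X$ is a quartic that is not a cone. Since $\Pic(X)=\Z H$, it is $\Q$-factorial if and only if
$\rk\Cl(X)=1$. We call a type \emph{listed} if it appears in Table~\ref{table:main}.

\begin{lemma}\label{lemma:low-degree}
Let $T\subset X$ be an irreducible surface of degree at most $5$ that is not a hyperplane section. Then $X$ contains
an irreducible surface of a listed type and of degree at most $\deg T$.
\end{lemma}
\begin{proof}
If $T$ lies in a hyperplane, then it is a plane, a quadric, or a cubic residual to a plane. Otherwise Castelnuovo's bound,
applied to a general hyperplane section $\Gamma$ of $T$, shows that the type of $T$ is either listed or equal to $(5,2)$.
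In the latter case Riemann--Roch shows that $\Gamma$ is linearly normal and lies on a quadric. Then $H^1(\I_T(1))=0$, so
$T$ lies on a quadric too. The residual divisor on $X$ has degree $3$, and we replace $T$ by one of its components.
\end{proof}

\begin{corollary}\label{corollary:irreducible}
If $X$ contains an effective divisor $D$ of a listed type $(d,g)$, then it contains an irreducible surface of a listed
type $(d',g')$ with $N(d',g')\le N(d,g)$.
\end{corollary}
\begin{proof}
Suppose that $D$ is not prime. It is not a sum of hyperplane sections, since $\Delta(D)\ne 0$. Nor is it the sum of a prime divisor
$T$ and $j\ge 1$ hyperplane sections. Indeed, in that case $d>4j$, so $g\le d-3$ by the table, and
$(T|_S)^2=2g-2-2j(d-2j)<-2$. Thus at least two components of $D$, counted with multiplicity, are not hyperplane
sections. One of them has degree at most $d/2\le 5$. Apply Lemma~\ref{lemma:low-degree}, and note that
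$N(d',g')\le N(d,g)$ whenever $d'\le d/2$.
\end{proof}

Next we treat the non-terminal quartics.

\begin{lemma}\label{lemma:triple}
Assume that $X$ is not $\Q$-factorial, contains neither planes nor quadrics, and has a triple point. Then $X$ contains a
surface of a listed type $(d,g)$ with $d\le 6$ and $N(d,g)\le\tau(X)$.
\end{lemma}
\begin{proof}
Write the equation of $X$ as $wF_3+F_4=0$, where $F_3$ and $F_4$ are forms in $x_0,\ldots,x_3$ and the surface
$S=\{F_4=0\}\subset\P^3$ is smooth. Let $\Gamma$ be the divisor of $F_3$ on $S$. The cone over $\Gamma$ lies on $X$. Its
complement is isomorphic to $\P^3\setminus\{F_3=0\}$, so $\Cl(X)\otimes\Q$ is spanned by the cones over the components of $\Gamma$.
A component with class in $\Z H$ is cut out on $S$ by a factor of $F_3$, and the cone over it is Cartier. Hence some component has class outside
$\Z H$. By the assumption, no component is a line, a conic or a plane cubic. So $F_3$ is not a product of linear
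forms, and in particular it is reduced.

Let $\Gamma=\Gamma_1+\Gamma_2$ be any decomposition into effective divisors, and let $B$ be the scheme $\Gamma_1\cap\Gamma_2$. There is a section
$\lambda\in H^0(\O_B(-1))$ such that
\begin{equation}\label{eq:lambda}
\partial_jF_3=\lambda\,\partial_jF_4\quad\text{on $B$ for all $j$.}
\end{equation}
Indeed, locally $F_3=\gamma_1\gamma_2+\lambda F_4$, where $\gamma_i$ lifts an equation of $\Gamma_i$. The local sections $\lambda$
agree on $B$ because $S$ is smooth. If $\Gamma_1$ were a multiple component of $\Gamma$, we would get $B=\Gamma_1$ and
$\lambda=0$. But a reduced cubic surface cannot be singular along an irreducible curve of degree at least $3$. Hence $\Gamma$ is reduced.

Now let $\Gamma_1$ have the least degree among the components with class outside $\Z H$, and let $d$ and $g$ be its
degree and arithmetic genus. There are at least two such components, so $3\le d\le 6$. Let $c$ be the number of connected components
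of $\Gamma_2=\Gamma-\Gamma_1$. If $\Gamma_2$ has an ample component, then $c=1$; so in any case $c\le(12-d)/d$. By Riemann--Roch,
$h^0(S,\Gamma_2)=18-3d+g+c$. A cubic containing $B$ cuts out on $\Gamma_1$ a section of
$\O_{\Gamma_1}(3H-\Gamma_2)\cong\omega_{\Gamma_1}$. So $h^0(\I_B(3))\le h^0(S,\Gamma_2)+g$, and $B$ imposes at least
$2+3d-2g-c$ conditions on cubics.

Put $A=\C[x_0,\ldots,x_3]$, $\m=(x_0,\ldots,x_3)$ and $f=F_3+F_4$, so that $\tau(X)=\dim A/(f,\partial_jf)$. The ideal
$\mathfrak a=(f,x_i\partial_jf)$ lies in $\m^3$ and has codimension at most $4$ in $(f,\partial_jf)$. By~\eqref{eq:lambda}, it is killed
by the linear map
$$\m^3\to H^0(\O_B(3)),\qquad \sum_{i\ge 3}G_i\mapsto\sum_{i\ge 3}(-\lambda)^{i-3}G_i,$$
where $G_i$ is a form of degree $i$. Since $\dim A/\m^3=15$, we obtain
$$\tau(X)\ge 15+(2+3d-2g-c)-4=13+3d-2g-c.$$
For $d=3,4,5,6$ the right hand side is at least $19-2g$, $23-2g$, $27-2g$, $30-2g$ respectively. This is at least $N(d,g)$
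whenever the type $(d,g)$ of the cone over $\Gamma_1$ is listed. By Castelnuovo's bound the only other types are
$(5,2)$ and $(6,4)$, and for them the cone lies on a quadric. In the first case the residual surface has type $(3,0)$, and
$\tau(X)\ge 23$. In the second case the residual divisor has degree $2$, which contradicts the assumption.
\end{proof}

\begin{lemma}\label{lemma:double}
Assume that $X$ is not $\Q$-factorial, contains neither planes nor quadrics, and has a non-terminal double point $p$. Then $X$
is a limit of terminal non-$\Q$-factorial quartics.
\end{lemma}
\begin{proof}
Isolated compound Du Val points are terminal~\cite{Reid}. So the quadratic term at $p$ has rank $1$, and we can write the equation as
$$(wx+P)^2+w\,c(y,z,t)-G=0,$$
where $p=\{x=y=z=t=0\}$, the form $c$ is cubic, and $P$, $G$ are forms in $x,y,z,t$ of degrees $2$ and $4$. As $p$ is not of
type $cD$, we may assume that $c=y^3$ or $c=0$.

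Suppose that $c=y^3$. Put $q=P(0,0,z,t)$ and write $G\equiv G_0+xG_1+yG_2$ modulo $(x,y)^2$, with $G_i\in\C[z,t]$.
In the chart $w=1$, give the local coordinates $u=x+P$, $y$, $z$, $t$ the weights $3,2,1,1$. The part of the equation of weight less than $6$ is
$-G_0-yG_2+qG_1$. If it is nonzero, then a general section $t=az$ has a singularity $E_6$, $E_7$ or $E_8$. Hence
$G_0=G_2=qG_1=0$. If $q=0$, then $X$ contains the plane $x=y=0$. If $G_1=0$, then $X$ is singular along $x=y=q=0$. Both are impossible.

So $c=0$, and $X=\{R^2=G\}$ with $R=wx+P$. Let $V=\{u^2=G\}$ be the double cover of $\P^3$ branched in $\{G=0\}$.
The substitution $u=R$ identifies the open sets $x\ne 0$ of $X$ and $V$. The surface $\{G=0\}$ has isolated singularities.
Indeed, a singular curve would lie in the plane $x=0$ and meet $\{P=0\}$, and $X$ would be singular along the line over an
intersection point. The divisor $X\cap\{x=0\}$ is prime, as it has no components of degree $1$ or $2$. So the class group of the common open set
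is $\Cl(X)/\Z H$, and $\rk\Cl(V)\ge 2$.

We claim that $V$ is terminal. If $\{G=0\}$ is a cone over a plane quartic, then a bitangent gives $G=a^2+lb$ with $l$ linear, and
$X$ contains the quadric $l=R-a=0$. So $G$ has multiplicity at most $3$ everywhere. Its double points give $cA$ points of $V$.
Its triple points give $cD$ points, unless $G=y^3+G_4$ in suitable affine coordinates, with $G_4$ a quartic form. In the latter case
$y^2$ does not divide $G_4$, and we get a point of type $cE_6$ or $cE_7$.

Now let $R'$ be a general quadratic form in $w,x,y,z,t$. The quartic $\{R'^2=G\}$ is a double cover of $V$ branched in a smooth divisor
that misses the singular points. Hence it is terminal, and its class group has rank at least $2$. It remains to let $R'$ tend to $R$.
\end{proof}

\begin{corollary}\label{corollary:dichotomy}
If $X$ is not $\Q$-factorial, then either it is a limit of basic quartics, or it contains a surface of a listed type $(d,g)$ with
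$d\le 6$ and $N(d,g)\le\tau(X)$.
\end{corollary}
\begin{proof}
If $X$ contains a plane or a quadric, its equation is $A_1A_2+A_3A_4=0$, with forms of degrees $1,3,1,3$ or $1,3,2,2$.
The singular scheme contains the complete intersection of the $A_i$, which has length $9$ or $12$. Otherwise use
Corollary~\ref{corollary:terminal} together with Lemmas~\ref{lemma:triple} and~\ref{lemma:double}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{maintheorem}(i)}]
A $\Q$-Cartier divisor has discriminant $0$, so a quartic containing a surface of a listed type is not $\Q$-factorial.
The converse follows from Corollaries~\ref{corollary:dichotomy}, \ref{corollary:limit} and~\ref{corollary:irreducible}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Some constructions}\label{section:constructions}

We now realize all $26$ pairs of invariants. The first construction is classical.

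\begin{example}\label{example:smooth}
Let $T\subset\P^4$ be one of the following smooth surfaces: a plane, a quadric, an intersection of two quadrics, a cubic scroll, a
Bordiga sextic, a projected Veronese surface, an elliptic quintic scroll. Each of them is cut out by cubics (see, for example,~\cite{DES}).
So $4H-E$ is very ample on the blow-up of $\P^4$ along $T$, where $E$ is the exceptional divisor. A general member $Y$ of $|4H-E|$ is smooth, with
$\Pic(Y)=\Z H\oplus\Z E$. Its image $X$ is singular exactly at the zeros of a general section of the globally generated bundle $\N_T^\vee(4)$.
These zeros are simple, so they are nodes of $X$, and all $m_i$ equal $1$. We get basic quartics with
$\Delta=s=9$, $12$, $16$, $17$, $20$, $24$, $25$.
\end{example}

\begin{example}\label{example:28}
Let $W\subset\P^2\times\P^4$ be a general complete intersection of divisors of bidegrees $(1,1)$ and $(2,1)$. Then $\Pic(W)\cong\Z^2$
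and $K_W=\O(0,-3)$. The projection to $\P^4$ has degree~$2$, and its infinite fibers are curves lying over a curve.
So it factors through a small resolution of a double cover $W'=\{u^2=G\}$ of $\P^4$, with $\deg G=4$. For a general quadratic form $R$ the
divisor $X=\{u=R\}\subset W'$ is isomorphic to the quartic $R^2=G$, and its preimage $Y\subset W$ is a small resolution.
By the Lefschetz theorem for class groups~\cite{RS}, $\Cl(X)\cong\Cl(W')\cong\Z^2$. The class $\O(1,0)$ has type $(6,2)$, so
Lemma~\ref{lemma:nodal} gives a basic quartic with $\Delta=28$. Its invariants are $(28,22)$ by Statement~\ref{statement:invariants}.
\end{example}

For the other examples we start from a K3 surface, as in~\cite{ACM}. We use the standard results on linear systems on K3
surfaces from~\cite{SaintDonat}.

\begin{lemma}\label{lemma:model}
Let $Y$ be a projective Gorenstein threefold with canonical singularities and $H^1(\O_Y)=0$. Let $S\in|-K_Y|$ be a smooth K3 surface on
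which $-K_Y$ is very ample of degree~$4$. Then $|-K_Y|$ defines a birational morphism onto a quartic $X$ that is not a cone, and this morphism is an
isomorphism near $S$. If $Y$ is smooth and $\Pic(Y)\to\Pic(S)$ is injective, the morphism is small.
\end{lemma}
\begin{proof}
The sections of $-K_Y|_S$ lift to $Y$, so $|-K_Y|$ is free of dimension $4$. The image $X$ has the smooth quartic surface $S$ as a hyperplane section, and
$-K_Y^3=4$. So $X$ is a quartic with isolated singularities. The morphism is birational and crepant, and it is finite, hence an isomorphism, near $S$.
Thus $X$ is canonical, and a quartic cone is not. An exceptional divisor would restrict trivially to $S$.
\end{proof}

\begin{example}\label{example:known}
There exist smooth weak Fano threefolds $Y$ with $\rho(Y)=2$, $-K_Y^3=4$ and small anticanonical contraction of each of the following kinds:
\begin{itemize}
\item the blow-up of $V_{10}$ along a conic (see~\cite[\S4.4]{IP} and~\cite{CM});
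\item the blow-up of $V_{14}$ along a rational quartic curve~\cite[\S6]{ACM};
\item the blow-up of $V_{16}$ along an elliptic sextic curve~\cite{Fukuoka};
\item a sextic del Pezzo fibration whose flop is again such a fibration~\cite{Fukuoka}.
\end{itemize}
Their Picard lattices have determinants $-24$, $-44$, $-36$, $-36$. By~\cite[Theorem~6.8]{CHNP}, the anticanonical divisors of the deformations of such a $Y$
dominate the moduli space of $\Pic(Y)$-polarized K3 surfaces. So after a small deformation there is a smooth $S\in|-K_Y|$ with
$\Pic(S)=\Pic(Y)$. A small deformation preserves $h^{1,2}$. In the last case it also preserves both fibrations, since flops
deform~\cite[Theorem~11.10]{KM}. The determinant shows that $S$ has no $(-2)$-classes of degree $0$ and no isotropic classes of degree $1$ or $2$.
So $-K_Y|_S$ is very ample. Lemmas~\ref{lemma:model} and~\ref{lemma:nodal} give basic quartics, and by the computations of section~\ref{section:basic} their invariants are
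$(24,21)$, $(44,26)$, $(36,27)$ and $(36,28)$.
\end{example}

Now fix an entry with $\Delta\ge 25$ in the lower part of Table~\ref{table:contractions}, with its numbers $r,n,k,\gamma$.
By~\cite{Morrison} there is a K3 surface $S$ with
$$\Pic(S)=\Z H\oplus\Z L,\qquad H^2=4,\quad H\cdot L=k,\quad L^2=n.$$
Applying reflections and a change of sign, we may assume that $H$ is nef.

\begin{lemma}\label{lemma:K3}
The classes $H$ and $L$ are very ample, and $|rL-H|$ contains a smooth irreducible curve $C$ of genus $\gamma$.
\end{lemma}
\begin{proof}
Every sublattice of rank $2$ has determinant $-b^2\Delta$ with $b\ge 1$. In particular, a nonzero intersection number with an isotropic class has absolute value at least $5$, and no
$(-2)$-class is orthogonal to $H$. So $H$ is very ample.

Let $A,B$ be a basis with $A^2\ge 4$, $0\le 4B^2\le\Delta$ and $A\cdot B>0$. For a class $R$ with $R^2=-2$ put $x=A\cdot R$ and $y=B\cdot R$. Then
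$$A^2y^2-2(A\cdot B)xy+B^2x^2=2\Delta,\qquad y^2+2B^2\ge\Delta.$$
The inequality gives $A^2y^2\ge 2\Delta$. Hence $xy\ge 0$, and $xy>0$ if $4B^2<\Delta$. Taking $(A,B)=(L,H)$, we see that $L$ is ample. It is
primitive, so it is very ample by the remark on isotropic classes.

The class $C=rL-H$ forms a basis with $L$, and $C^2=2\gamma-2$, $C\cdot L>0$. If $\gamma\ge 1$, then in every entry either $4C^2\le\Delta$, or
$C^2\ge 4$ and $4n\le\Delta$. Taking $(A,B)=(L,C)$ or $(C,L)$, we see that $C$ is nef. It is then free, and its general member is smooth and irreducible.
If $\gamma=0$, then $C$ is effective. An irreducible curve $R$ with class outside $\Z L$ satisfies $(L\cdot R)^2\ge\Delta-2n=(L\cdot C)^2$. So $C$ is irreducible,
and hence smooth and rational.
\end{proof}

The next proof uses the rescaling that sweeps an extension out to a cone (cf.~\cite{Pinkham}).

\begin{lemma}\label{lemma:extension}
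The surface $S\subset\P^m$, embedded by $|rL|$, is a hyperplane section of an anticanonically embedded Gorenstein Fano threefold $Z\subset\P^{m+1}$ with
canonical singularities.
\end{lemma}
\begin{proof}
By~\cite{Beauville}, a general primitively polarized K3 surface of degree $n$ is an anticanonical divisor of a smooth Fano threefold from the chosen row.
The moduli space of these surfaces is irreducible. So $S$ is the special fiber of a smooth family in $\P^m$ over $\Lambda=\C[[t]]$ whose generic fiber is the section $w=0$
of a smooth anticanonically embedded Fano threefold $Z_K$ over $K=\C((t))$.

Let $I\subset\Lambda[x]$ be the ideal of this family, with homogeneous generators $f_i$. The fibers are projectively normal, so $\Lambda[x]/I$ is a free
$\Lambda$-module that specializes to the coordinate ring of $S$. Choose a graded complement $B$ to $I$ in $\Lambda[x]$. The coordinate ring of $Z_K$ is
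Cohen--Macaulay, so each $f_i$ lifts uniquely to a homogeneous equation
$$F_i=f_i+\sum_{j\ge 1}w^jf_{ij},\qquad f_{ij}\in B\otimes K,$$
of $Z_K$. A substitution $x\mapsto x+aw$ adds the vector $(\partial_af_i \bmod I)_i$ to $(f_{i1})_i$. The map $a\mapsto(\partial_af_i\bmod I)_i$ is injective
modulo $t$, since $S$ is not a cone. So its image has a complement $B'$ over~$\Lambda$, and we may assume that $(f_{i1})_i\in B'\otimes K$. Not all $f_{ij}$
vanish, since $Z_K$ is not a cone. After extracting a root of $t$ and rescaling $w$, all $f_{ij}$ lie in $B$, and not all of them vanish modulo $t$.

Let $Z$ be defined by the reductions of the $F_i$ modulo $t$. Its coordinate ring is spanned by $(B/tB)[w]$. By semicontinuity its Hilbert function is at least that of $Z_K$.
So this ring is free over $\C[w]$, and its quotient by $w$ is the coordinate ring of $S$. Hence $Z$ is arithmetically Gorenstein, with $-K_Z=\O(1)$. It is smooth along $S$, so it has isolated
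singularities and is normal.

If $Z$ were a cone, some substitution $x\mapsto x+aw$ would make the reductions of all $f_{ij}$ vanish. The choice of $B'$ forces $a=0$, a contradiction.
By~\cite{Ishii}, a normal Gorenstein Fano threefold whose non-rational locus is finite and nonempty is a cone over a K3 or an abelian surface. So the singularities of $Z$ are
rational, and hence canonical.
\end{proof}

\begin{statement}\label{statement:existence}
There are basic quartics with invariants $(25,22)$ and $(33,24)$, and basic quartics with each of the discriminants
$$32,\ 40,\ 41,\ 48,\ 49,\ 56,\ 57,\ 60,\ 72,\ 76,\ 81,\ 108.$$
\end{statement}
\begin{proof}
Suppose that $S$ is an anticanonical divisor of a canonical Gorenstein Fano threefold $Z$ with $-K_Z|_S=rL$. Let $Y$ be the blow-up of $Z$ along the curve $C$ of
Lemma~\ref{lemma:K3}. Then $-K_Y$ restricts to $H$ on the strict transform of $S$, and Lemma~\ref{lemma:model} gives a quartic $X$.

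For the entries $(\P^3,k=7)$ and $(Q,k=7)$ we can choose $Z$ smooth. In the first case $|L|$ embeds $S$ in $\P^3$. In the second it embeds $S$ as an intersection of a quadric and a cubic in $\P^4$.
The quadric has rank at least $4$, since $S$ is smooth. Rank $4$ would give an isotropic class of degree $3$ with respect to $L$, so the quadric is smooth. Now Lemmas~\ref{lemma:model}
and~\ref{lemma:nodal} and formulas~\eqref{eq:E1} give the invariants $(33,24)$ and $(25,22)$.

Each of the twelve remaining values of $\Delta$ occurs in the lower part of Table~\ref{table:contractions}. Take $Z$ from Lemma~\ref{lemma:extension}. The image of the exceptional divisor of $Y\to Z$
restricts to $C$ on $S$, so $X$ is not $\Q$-factorial. Every divisor on $X$ has discriminant $b^2\Delta$ for an integer $b$. The listed types with $d\le 6$ have discriminants
$$9,\ 12,\ 16,\ 17,\ 20,\ 24,\ 25,\ 28,\ 33,\ 36,\ 44,$$
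and none of these has this form. By Corollaries~\ref{corollary:dichotomy} and~\ref{corollary:limit}, there is a basic quartic with discriminant $b^2\Delta\le 108$ for some $b\ge 1$.
Since $\Delta\ge 32$, we have $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:basic}}]
The first assertion is Corollary~\ref{corollary:terminal}. By Statement~\ref{statement:invariants} only the $26$ given pairs can occur, and $\Delta$ determines $s$ unless
$\Delta=24$, $25$ or~$36$. Examples~\ref{example:smooth}, \ref{example:28}, \ref{example:known} and Statement~\ref{statement:existence} realize $7$, $1$, $4$ and $14$ different pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{maintheorem}(ii)}]
Take a basic quartic with the invariants $(\Delta,N)$ of the given type. Every divisor on it has discriminant $b^2\Delta$, and a listed type is determined by its discriminant. A listed
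discriminant with $b\ge 2$ occurs only for $\Delta=9$ or $12$, and the corresponding types have $N(d',g')\ge 27>N$. So the given type is the only one that can occur in part~(i), and hence it does occur.
\end{proof}

\end{document}
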